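\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ombar}{\overline{\Omega}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the power law rate in Cardy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Cardy's formula holds with a power law error for
critical site percolation on the triangular lattice in piecewise analytic
domains, a theorem of Mendelson, Nachmias and Watson. Telescoping a conformal
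map along three extremal crossings gives an exact formula for the error, and
one application of the Russo--Seymour--Welsh estimate bounds it. With the
three-arm exponent as a further input, the same formula gives every exponent
below $1/3$, and every exponent below $2/3$ if the boundary is smooth at the
marked points.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Jordan domain $\Omega$ with boundary points $A,B,C,D$ in
counterclockwise order. Color the sites of a triangular lattice of mesh
$\delta$ yellow or blue by independent fair coin tosses, and write
$P^\delta(AB\leftrightarrow CD)$ for the probability that a yellow path
crosses $\Omega$ from the arc $AB$ to the arc $CD$. Let $\varphi$ be the
conformal map from $\Omega$ onto the upper half-plane $\bbH$ that sends
$A,C,D$ to $0,1,\infty$, and put $\xi=\varphi(B)\in(0,1)$. Cardy \cite{Cardy}
predicted, and Smirnov \cite{Smirnov} proved, that the crossing probability
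tends to
\begin{equation}\label{eq:cardy}
\lambda=\frac{\sqrt3}{2\pi}\int_0^\xi\frac{ds}{(s(\xi-s)(1-s))^{1/3}}
=\frac{3\Gamma(2/3)}{\Gamma(1/3)^2}\,\xi^{1/3}\,
{}_2F_1\!\left(\tfrac13,\tfrac23;\tfrac43;\xi\right).
\end{equation}
(The two expressions agree by Euler's integral for ${}_2F_1$.) Our purpose is
to give a short proof of the main theorem of Mendelson, Nachmias and Watson
\cite{MNW}.

\begin{theorem}\label{thm:rate}
Suppose that $\partial\Omega$ consists of finitely many analytic arcs, with
all interior angles in $(0,2\pi]$. Then for some $c>0$,
\[
P^\delta(AB\leftrightarrow CD)=\lambda+O(\delta^c),
\]
with an implied constant depending only on $(\Omega,A,B,C,D)$.
\end{theorem}

The only facts about percolation that the proof takes for granted are planar
duality and the Russo--Seymour--Welsh (RSW) bound for one arm. In particular,
it does not assume Smirnov's theorem. If we also use the three-arm exponent,
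as \cite{MNW} does, we obtain explicit rates. Let $\theta_p$ denote the
interior angle at $p\in\partial\Omega$.

\begin{theorem}\label{thm:exponent}
In Theorem~\ref{thm:rate} one may take any
\[
c<\min\left(\frac23,\ \frac{\pi}{\theta_A},\ \frac{\pi}{\theta_B},\
\frac{\pi}{\theta_C},\ \frac{2\pi}{3\theta_D}\right).
\]
\end{theorem}

This allows $c<1/3$ in all cases and $c<2/3$ for smooth domains. The
corresponding ranges in \cite{MNW} are $c<1/6$ and $c<1/3$, and every exponent
obtained there is recovered (Remark~\ref{rem:compare}).

Earlier proofs study Smirnov's observable, a function on the discrete domain
that converges to a conformal map onto a triangle. In \cite{MNW}, its failure
to be holomorphic is estimated by five-arm events and integrated against an
elliptic kernel, and SLE is needed at reflex angles. Khristoforov and Smirnov
\cite{KS} later found an exactly discrete holomorphic version of the
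observable. Their proof of convergence, like Beffara's \cite{Beffara}, ends
with a compactness argument and gives no rate.

Here no observable is constructed, so there is none to interpolate, prove
continuous, or compare with a conformal map. We add up the increments of a
deterministic test function along three extremal crossings. Color switching
turns the result into an exact identity (Theorem~\ref{thm:identity}). When the
test function is the conformal map onto a half-strip with a pointed end, the
real part of one side of this identity is precisely
$P^\delta(AB\leftrightarrow CD)-\lambda$.

The combinatorial ingredients are not new. Color switching and the role of the
three-arm events are due to Smirnov \cite{Smirnov}, following \cite{ADA}, and
extremal crossings are classical. Theorem~\ref{thm:identity} was suggested by
\cite{KS}: it is their discrete Cauchy--Riemann relation after a summation by
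parts. What we add is its direct derivation by telescoping and, above all, the
choice of test function.

Binder, Chayes and Lei \cite{BCL} obtained a power law independently of
\cite{MNW}, using a Cauchy integral and a multiscale analysis of the boundary.
Their exponent is not explicit, but they allow rough domains, which we do not
consider. Nor do we revisit the application to the half-plane one-arm
probability in \cite{MNW}, for which sharp asymptotics are now known
\cite{DGLZ}.

\section{Set-up and notation}\label{sec:setup}

Let $V$ be the finite set consisting of $A,B,C,D$ and the corners of $\Omega$.
Arcs of $\partial\Omega$ are closed and run counterclockwise. We set
$\tau=e^{2\pi i/3}$ and read the indices $j,k$ modulo $3$.

Let $S$ be a finite set of sites such that $S$ and its complement are
connected. Take the lattice triangles having a vertex in $S$, and glue them
along the edges having an endpoint in $S$. The result is a triangulated disk
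$\Omega^\delta$. Its interior vertices are the sites of $S$, and its boundary
cycle consists of their outer neighbors. (An outer site that is met several
times on the way around $S$ counts as several boundary vertices.) Only the
sites of $S$ are colored. Divide the boundary vertices into four nonempty
consecutive arcs $AB^\delta$, $BC^\delta$, $CD^\delta$, $DA^\delta$. The event
$\{AB\leftrightarrow CD\}$ is that some path from $AB^\delta$ to $CD^\delta$
has only yellow sites of $S$ between its endpoints.

We allow any discretization that is accurate to order $\delta$, in the
following sense. There is a constant $K\ge1$, and for each vertex $x$ a point
$\hat x\in\Ombar$, such that
\begin{enumerate}[label=(\roman*)]
\item $|\hat x-x|\le K\delta$;
\item $\hat x\in AB$ if $x\in AB^\delta$, and likewise for the other three
arcs;
\item if $x$ and $y$ are neighbors, then $\hat x$ and $\hat y$ are joined in
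$\Ombar$ by a curve of length at most $K\delta$.
\end{enumerate}
Remark~\ref{rem:conventions} relates this to the usual conventions. After
moving some of the points $\hat x$ by $O(\delta)$ and enlarging $K$, we may
also assume that
\begin{enumerate}[label=(\roman*),start=4]
\item $\hat x=x$ whenever $\dist(\hat x,\partial\Omega)>K\delta$, and
$|\hat x-D|\ge\delta$ for all $x$.
\end{enumerate}

Group the boundary vertices into the three arcs
\[
I_0=CD^\delta\cup DA^\delta,\qquad I_1=AB^\delta,\qquad I_2=BC^\delta .
\]
An \emph{arm} from $x$ to $I_k$ is a simple path from $x$ whose last vertex is
in $I_k$ and whose other vertices are in $S$. It is yellow or blue if all
those other vertices are. Thus a vertex of $I_k$ is by itself an arm to $I_k$
of either color. From now on, a \emph{triangle} $t=(x_0,x_1,x_2)$ is a face of
$\Omega^\delta$ with its vertices listed counterclockwise, so each face gives
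three triangles. Define
\[
E_j(t)=\left\{
\begin{array}{c}
\text{there are disjoint arms from $x_k$ to $I_k$, $k=0,1,2$,}\\
\text{the one from $x_j$ blue and the other two yellow}
\end{array}\right\},
\]
and let $w(t)=\bbP(E_0(t))$. For a function $f$ on the vertices, put
\[
\dbar f(t)=f(x_0)+\tau f(x_1)+\tau^2f(x_2).
\]
Since $t$ is equilateral, this vanishes if $f(x)=ax+b$. We will deduce
Theorem~\ref{thm:rate} from the following identity, in which $\mu(f)$ stands
for $\int f\,d\mu$.

\begin{theorem}\label{thm:identity}
There are probability measures $\mu_k$ on $I_k$, $k=0,1,2$, such that
$\mu_0(CD^\delta)=P^\delta(AB\leftrightarrow CD)$ and, for every complex
function $f$ on the vertices of $\Omega^\delta$,
\begin{equation}\label{eq:identity}
\mu_0(f)+\tau\mu_1(f)+\tau^2\mu_2(f)=\sum_t w(t)\,\dbar f(t).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:conventions}
If all angles are less than $2\pi$, any two points of $\Ombar$ are joined in
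$\Ombar$ by a curve of length comparable to their distance. Then (i)--(iii)
hold, with nearest points for $\hat x$, as soon as each discrete arc lies
within $O(\delta)$ of its continuous counterpart. This covers the inner
discretization of \cite{BCL,KS}, by the hexagons contained in $\Omega$, and
the outer one of \cite{MNW}, by the sites in $\Omega$ and their neighbors.
(One keeps the main component and fills its holes, which matters only within
$O(\delta)$ of $V$.)

At a cusp of angle $2\pi$, condition (iii) says that lattice paths do not jump
from one bank to the other. The inner discretization has this property.
Theorem~\ref{thm:rate} remains true, with a possibly smaller $c$, if such
jumps are allowed. Indeed, distinct analytic arcs have a finite order of
contact $m$, so jumps occur only within distance $s=O(\delta^{1/m})$ of the
tip, and we can restore (iii) by using the inner discretization there. When
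two discretizations agree outside the disks of radius $s\ge\delta$ around $V$,
a crossing of one that is not a crossing of the other must visit one of these
disks. By \eqref{eq:rsw} below, the two crossing probabilities differ by
$O(s^\eta)$.
\end{remark}

\begin{remark}\label{rem:compare}
By duality, shifting the labels $A,B,C,D$ by one step replaces the crossing
probability by one minus itself. So in Theorem~\ref{thm:exponent} we may let
$D$ be the marked point with the smallest angle. The bound on $c$ becomes
$\min(2/3,\pi/\theta_{\max},2\pi/(3\theta_{\min}))$, the extremes being taken
over the four marked points. The bound in \cite[Remark~2.2]{MNW} is at most
$\min(2/3,\pi/\theta_{\max},\pi/(3\theta_{\min}))$.
\end{remark}

Throughout, $\delta$ is small. We write $X\lesssim Y$ for $X=O(Y)$, and
$X\asymp Y$ if also $Y\lesssim X$. Constants may depend on the four-pointed
domain, on $K$, and on the exponent being proved, but not on $\delta$ or on
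the position of the lattice. For the conventions above, $K$ depends only on
the four-pointed domain.

\section{Preliminaries}\label{sec:prelim}

We use two textbook facts; see \cite{BR}.

\smallskip
\emph{Duality.} Divide the boundary cycle of a triangulated disk into four
nonempty consecutive arcs, and color the interior vertices. Then exactly one
of the following exists: a path from the first arc to the third whose
intermediate vertices are interior and yellow, or a path from the second arc
to the fourth whose intermediate vertices are interior and blue.

\smallskip
\emph{RSW.} There is an absolute constant $\eta>0$ such that, for any annulus
with radii $\delta\le s\le R$,
\begin{equation}\label{eq:rsw}
\bbP(\text{a path of one color crosses the annulus})\lesssim (s/R)^\eta .
\end{equation}

Next is Smirnov's color switching lemma \cite{Smirnov}. We include the usual
proof.

\begin{lemma}\label{lem:switch}
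$\bbP(E_j(t))=w(t)$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
By cyclic symmetry it suffices to compare $E_0(t)$ with $E_1(t)$. Reversing
all colors turns $E_1(t)$ into the event $E'$ that the three arms exist with
colors blue, yellow, blue. In $E_0(t)$ the colors are blue, yellow, yellow.

Paint $I_0$ blue and $I_1$ yellow. Enter $\Omega^\delta$ through the boundary
edge joining these arcs, and walk from face to face, revealing the new vertex
of each face and leaving through its other two-colored edge. Stop with success
when about to enter $t$ through the edge $x_0x_1$, and with failure on meeting
a vertex of $I_2$. In case of success, the vertices met contain a blue arm
from $x_0$ to $I_0$ and a yellow arm from $x_1$ to $I_1$.

On either $E_0(t)$ or $E'$, the first two arms and the edge $x_0x_1$ form a
path separating the start of the walk from $I_2$ and from the third arm. The
walk can cross this path only at $x_0x_1$, so it succeeds without meeting the
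third arm. Hence $E_0(t)$ is the event that the walk succeeds and some yellow
arm from $x_2$ to $I_2$ avoids the vertices met, and $E'$ is the same event
with a blue arm. Given the walk, the unrevealed colors are independent and
fair, so the two events are equally likely.
\end{proof}

A \emph{$j$-crossing} is a simple path from $I_{j+1}$ to $I_{j+2}$ whose
intermediate vertices are yellow sites of $S$. There is always at least one,
namely the boundary edge joining these two arcs. For a $j$-crossing $\gamma$,
let $U(\gamma)$ be the closed disk bounded by $\gamma$ and by the boundary
path that joins its endpoints through $I_j$. This disk lies to the left of
$\gamma$.

\begin{lemma}\label{lem:extremal}
There is a $j$-crossing $\gamma_j$ such that $U(\gamma_j)\subset U(\gamma)$
for every $j$-crossing $\gamma$. The event $E_j(t)$ occurs if and only if
$\gamma_j$ makes a step from $x_{j+1}$ to $x_{j+2}$.
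\end{lemma}

\begin{proof}
Take $j=0$, and choose $\gamma_0$ so that $U=U(\gamma_0)$ has as few faces as
possible. Let $x_1x_2$ be a step of $\gamma_0$, and let $t=(x_0,x_1,x_2)$ be
the triangle on its left. We first show that $E_0(t)$ occurs. The two halves
of $\gamma_0$ supply the yellow arms. If $x_0$ were yellow or lay on
$\gamma_0\cup I_1\cup I_2$, we could reroute $\gamma_0$ along one or both of
the edges $x_1x_0$ and $x_0x_2$, cutting $t$ off from $U$. So either
$x_0\in I_0$, and we are done, or $x_0$ is a blue interior vertex of $U$. In
the second case, remove $t$ from $U$ and apply duality in the remaining disk
to the arcs $\{x_0\}$, $I_0$ and the two arcs between them. A yellow path
joining the latter two would give a $0$-crossing with a smaller disk. Hence
there is a blue arm from $x_0$ to $I_0$.

A blue arm to $I_0$ cannot meet a $0$-crossing. Therefore
\begin{equation}\label{eq:inside}
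E_0(t)\quad\text{implies}\quad t\subset U(\gamma)
\text{ for every $0$-crossing }\gamma .
\end{equation}
Applied to the triangles along $\gamma_0$, this gives
$\gamma_0\subset U(\gamma)$, and so $U\subset U(\gamma)$.

Finally, let $t$ be any triangle for which $E_0(t)$ occurs. The yellow arms
and the edge $x_1x_2$ form a $0$-crossing $\gamma$, and
$t\subset U\subset U(\gamma)$ by \eqref{eq:inside}. Since the side $x_1x_2$ of
$t$ lies on the crossing that bounds $U(\gamma)$, it also lies on the crossing
that bounds $U$. It is traversed from $x_1$ to $x_2$ because $t$ is on the
left.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The test function}

For $u\in\overline{\bbH}$ let
\[
\Phi(u)=\lambda+\frac{i}{\pi}\int_\xi^u\bigl(s(s-\xi)(s-1)\bigr)^{-1/3}\,ds,
\]
using the branch of the integrand that is positive for $s>1$. Set
$\psi=\Phi\circ\varphi$. This function is holomorphic in $\Omega$ and
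continuous on $\Ombar\setminus\{D\}$. It maps $\Omega$ onto a vertical
half-strip of width $1$ sharpened like a pencil. The points $A$ and $C$ go to
the shoulders, $B$ goes to the tip, and $D$ goes to infinity. We need only the
equations of the four sides.

\begin{lemma}\label{lem:sides}
Away from $D$ we have
\begin{align*}
\Re\psi&=0\ \text{ on }DA, & \Re(\tau\psi)&=-\lambda/2\ \text{ on }AB,\\
\Re\psi&=1\ \text{ on }CD, & \Re(\tau^2\psi)&=-\lambda/2\ \text{ on }BC.
\end{align*}
\end{lemma}

\begin{proof}
On the intervals $(-\infty,0)$, $(0,\xi)$, $(\xi,1)$, $(1,\infty)$, the
argument of $\Phi'$ is $-\pi/2$, $-\pi/6$, $\pi/6$, $\pi/2$ respectively. So
each of the four real parts is constant on its arc. The values on $AB$ and
$BC$ follow from $\Phi(\xi)=\lambda$. The value on $DA$ is $\Re\Phi(0)$, which
is $0$ by the integral in \eqref{eq:cardy}. Finally,
$\Phi(u)=\frac i\pi\log u+\text{const}+o(1)$ as $u\to\infty$, so $\Re\Phi$ is
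larger by $1$ on $(1,\infty)$ than on $(-\infty,0)$.
\end{proof}

\subsection{Proof of the identity and of the rate}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Define a measure $m_k$ on the vertices by $m_k(f)=\sum_tw(t)f(x_k)$. Add up
the increments of $f$ along $\gamma_j$ and take expectations. By
Lemmas~\ref{lem:extremal} and \ref{lem:switch},
\begin{equation}\label{eq:telescope}
\bbE f(\text{end of }\gamma_j)-\bbE f(\text{start of }\gamma_j)
=m_{j+2}(f)-m_{j+1}(f).
\end{equation}
Let $\mu_k$ be the restriction of $m_k$ to $I_k$. By the definition of an arm,
$m_k$ vanishes on the other two boundary arcs. Taking $f$ in
\eqref{eq:telescope} to be the indicator of a boundary vertex, we find that
the start of $\gamma_j$ has law $\mu_{j+1}$ and its end has law $\mu_{j+2}$.
So each $\mu_k$ is a probability measure, and \eqref{eq:telescope} says that
$m_k(f)-\mu_k(f)$ does not depend on $k$. Multiplying by $\tau^k$ and summing
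over $k$ gives \eqref{eq:identity}.

The event $\{AB\leftrightarrow CD\}$ says that some $2$-crossing starts in
$CD^\delta$. Since $CD^\delta$ is the part of $I_0$ next to $I_2$,
Lemma~\ref{lem:extremal} shows that this happens exactly when $\gamma_2$
starts in $CD^\delta$. Its probability is therefore $\mu_0(CD^\delta)$.
\end{proof}

From now on $f(x)=\psi(\hat x)$. The following estimate involves no
percolation. We prove it in Section~\ref{sec:error}.

\begin{lemma}\label{lem:sum}
$\sum_t|\dbar f(t)|\lesssim\log^2(1/\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By (ii) and Lemma~\ref{lem:sides}, the three terms on the left of
\eqref{eq:identity} have real parts $\mu_0(CD^\delta)$, $-\lambda/2$ and
$-\lambda/2$. Hence
\begin{equation}\label{eq:exact}
P^\delta(AB\leftrightarrow CD)-\lambda=\Re\sum_tw(t)\,\dbar f(t).
\end{equation}
The arcs $CA$, $AB$, $BC$ have no point common to all three. So there is an
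$\ell>0$ such that every point of the plane is at distance at least $\ell$
from one of them. On $E_0(t)$, one of the arms thus has diameter at least
$\ell-O(\delta)$, and \eqref{eq:rsw} gives $w(t)\lesssim\delta^\eta$ uniformly
in $t$. By Lemma~\ref{lem:sum}, the right side of \eqref{eq:exact} is
$O(\delta^\eta\log^2(1/\delta))$. Any $c<\eta$ will do.
\end{proof}

\section{Bounding the error sum}\label{sec:error}

We use the classical behavior of conformal maps at a corner
(\cite{Lehman}, \cite[Theorem~3.9]{Pommerenke}). If $g$ maps $\Omega$
conformally onto a half-plane and $g(p)=0$, where $p\in V$, then near $p$
\[
|g(z)|\asymp|z-p|^{\pi/\theta_p},\qquad
|g'(z)|\asymp|z-p|^{\pi/\theta_p-1}.
\]
Apply this to $g=\varphi-\varphi(p)$, or to $g=1/\varphi$ if $p=D$, and set
\[
b_p=\frac{2\pi}{3\theta_p}\ \text{ for }p=A,B,C,\qquad b_D=0,\qquad
b_p=\frac{\pi}{\theta_p}\ \text{ for the other }p\in V.
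\]
The formula for $\Phi$ then gives, near each $p\in V$,
\begin{equation}\label{eq:derivative}
|\psi'(z)|\lesssim|z-p|^{b_p-1}
\end{equation}
and
\begin{equation}\label{eq:values}
\psi(z)=
\begin{cases}
\psi(p)+O(|z-p|^{b_p})&\text{if }p\ne D,\\
-(i/\theta_D)\log|z-D|+O(1)&\text{if }p=D.
\end{cases}
\end{equation}
By Schwarz reflection, $\psi$ extends analytically across every boundary point
outside $V$.

Given a triangle $t$, let $z=\hat x_0$, let $p$ be a point of $V$ nearest to
$z$, and put
\[
r=\delta+|z-p|,\qquad d=\delta+\dist(z,\partial\Omega).
\]
These quantities depend on $t$ and satisfy $\delta\le d\le r\lesssim1$. Since
$b_p\ge0$, the next lemma implies Lemma~\ref{lem:sum}.

\begin{lemma}\label{lem:local}
We have
\[
|\dbar f(t)|\lesssim r^{b_p}\,\frac{\delta^2}{rd}
\qquad\text{and}\qquad
\sum_t\frac{\delta^2}{rd}\lesssim\log^2(1/\delta).
\]
\end{lemma}

\begin{proof}
If $r\le10K\delta$, the three values of $f$ on $t$ differ by $O(\delta^{b_p})$,
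by \eqref{eq:values} and (iv). This gives the first bound, because $\dbar$
annihilates constants.

If $r>10K\delta$, then by \eqref{eq:derivative} we have
$|\psi'|\lesssim r^{b_p-1}$ at all points of $\Ombar$ within $r/4$ of $z$.
When $d\le10K\delta$, integration along the curves in (iii) shows that the
values of $f$ on $t$ differ by $O(\delta r^{b_p-1})$, which again suffices.
When $d>10K\delta$, we have $f=\psi$ at the vertices of $t$ by (iv), and
Cauchy's estimate in the disk of radius $d/4$ around $z$ gives
$|\psi''|\lesssim r^{b_p-1}/d$ on $t$. Since $\dbar$ annihilates the linear
Taylor polynomial of $\psi$, we get
$|\dbar f(t)|\lesssim\delta^2r^{b_p-1}/d$.

For the second bound, sort the triangles by $p$ and by the dyadic sizes of $r$
and $d$. There are $O(\log^2(1/\delta))$ classes. The triangles of one class
lie within distance $O(d)$ of a boundary arc of length $O(r)$, so there are
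$O(rd/\delta^2)$ of them. Each class thus contributes $O(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:rate}.

\section{Explicit exponents}\label{sec:exponents}

By \eqref{eq:exact} and Lemma~\ref{lem:local},
\begin{equation}\label{eq:max}
|P^\delta(AB\leftrightarrow CD)-\lambda|
\lesssim\log^2(1/\delta)\,\max_t\,w(t)\,r^{b_p},
\end{equation}
so all that is needed is a better bound on $w(t)$. We use the Harris and van
den Berg--Kesten inequalities \cite{BR}, and the following case of
\cite[Theorem~4]{SW}. For every sufficiently large fixed $L$, the probability
that three disjoint monochromatic paths, not all of the same color, cross the
annulus with radii $L\delta$ and $R$ around a site is
\begin{equation}\label{eq:threearm}
(\delta/R)^{2/3+o(1)}\qquad\text{as }R/\delta\to\infty .
\end{equation}

We also need a standard consequence of Cardy's formula (compare
\cite[Section~3]{SW} and \cite[Section~3]{MNW}). A sector of angle $2\pi$ or
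more is understood to lie on the Riemann surface of the logarithm, with
independent colors on different sheets. The proof of Theorem~\ref{thm:rate}
applies unchanged to annular pieces of such a sector, since its combinatorics
takes place in an abstract triangulated disk and its estimates are local.

\begin{lemma}\label{lem:sector}
Let $\theta>0$ and $0<a<\pi/(3\theta)$. For $\delta\le s\le R$, the
probability that a yellow path in a given sector of angle $\theta$ runs from
distance $s$ to distance $R$ from the apex is $O((s/R)^a)$. The constant
depends only on $\theta$ and $a$.
\end{lemma}

\begin{proof}
The part of the sector between radii $\rho$ and $M\rho$ is conformally a
rectangle of length $\log M$ and width $\theta$. As $M\to\infty$ it therefore
has $\xi\asymp M^{-\pi/\theta}$, and
$\lambda\asymp M^{-\pi/(3\theta)}$ by \eqref{eq:cardy}. Fix $M$ so that
$\lambda<(2M)^{-a}$. Discretize this piece by the hexagons that meet it. By
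Theorem~\ref{thm:rate} and scaling, it is crossed with probability at most
$(2M)^{-a}$ once $\rho/\delta$ exceeds a constant. Multiply these bounds over
the disjoint pieces with $\rho=2s(2M)^n$, $n\ge0$, and $2M\rho\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Fix a small $\eps>0$, and then a large constant $L$. Let $t,z,p,r,d$ be as in
Section~\ref{sec:error}, and let $z'$ be a point of $\partial\Omega$ nearest
to $z$. On $E_0(t)$ we follow the arms through three disjoint annuli. If the
radii of an annulus are not in increasing order, we omit it; the bound claimed
for it is then trivial. By (i)--(iii), each arm is followed to within
$O(\delta)$ by a curve in $\Ombar$ from $z$ to the corresponding arc $CA$,
$AB$ or $BC$.

\smallskip
\emph{Center $x_0$, radii $L\delta$ and $d/L$.} All three arms cross this
annulus. By \eqref{eq:threearm}, this has probability
$O((\delta/d)^{2/3-\eps})$.

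\smallskip
\emph{Center $z'$, radii $Ld$ and $r/L$.} Intersect $\Ombar$ with the disk of
radius $2r/L$ around $z'$, and take the component containing $z$. Since the
angles are positive and $L$ is large, this component meets $\partial\Omega$ in
a single nearly straight arc with no point of $V$ on it. So at least two arms
cross the annulus, and they do so in a sector of angle slightly more than
$\pi$. Apply Lemma~\ref{lem:sector} to each, using the van den Berg--Kesten
inequality if their colors agree and Harris's inequality if they differ. The
probability is $O((d/r)^{2/3-\eps})$.

\smallskip
\emph{Center $p$, radii $Lr$ and $1/L$.} At least one arm crosses this
annulus, in a sector of angle slightly more than $\theta_p$. If $p=D$ then at
least two do, because $D$ lies on neither $AB$ nor $BC$. (When $\theta_p=2\pi$,
place each site $x$ on the sheet determined by $\hat x$; by (iii), paths lift
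to paths.) As before, the probability is $O(r^{a_p-\eps})$, where
\[
a_p=\frac{\pi}{3\theta_p}\ \text{ for }p\ne D,\qquad
a_D=\frac{2\pi}{3\theta_D}.
\]

The three events depend on disjoint sets of sites. Multiplying their
probabilities and using $\delta\le r\lesssim1$, we obtain
\[
w(t)\,r^{b_p}\lesssim\delta^{2/3-\eps}\,r^{a_p+b_p-2/3}
\lesssim\delta^{\min(2/3,\;a_p+b_p)-\eps}.
\]
Now $a_p+b_p$ equals $\pi/\theta_p$ at $A$, $B$ and $C$, equals
$2\pi/(3\theta_D)$ at $D$, and equals $4\pi/(3\theta_p)\ge2/3$ at an unmarked
corner. Since $\eps$ was arbitrary, the theorem follows from \eqref{eq:max}.
\end{proof}

\end{document}
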